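\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ConvH}{\mathrm{Conv}_{\mathsf H}}
\newcommand{\BConv}{\mathrm{BConv}_{\mathsf H}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dH}{\mathsf d_{\mathsf H}}

\newtheorem{theorem}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

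\title[The density of components of the space of convex sets]{Calculating the density of components of the space of closed convex subsets of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach space, space of closed convex sets, density, hidden set, Kunen-Shelah property, Kurepa tree}
\subjclass{57N20; 46A55; 46B26; 54A25; 03E35}

\begin{document}

\begin{abstract}
Banakh, Hetman and Sakai proved that a component $\HH$ of the hyperspace $\ConvH(X)$ of a Banach space $X$ either contains a polyhedral set or is homeomorphic to a Hilbert space of some density $\kappa\ge\mathfrak c$. We show that $\kappa$ is always $\theta^\lambda$ or $\theta^{<\lambda}$, where $\theta$ is the cardinality of the dual characteristic cone of $\HH$ and $\lambda$ is the supremum of the sizes of sets positively hidden behind members of $\HH$. Namely:
\begin{enumerate}
\item $\kappa=\theta^\lambda$ if this supremum is attained;
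\item $\kappa=\theta^{<\lambda}$ if it is not attained and either $\cf(\lambda)>\w$ or $\HH$ contains a linear subspace.
\end{enumerate}
This yields the topological type of $\ConvH(X)$ for all weakly compactly generated spaces $X$. We also give consistent negative answers to both problems of Banakh, Hetman and Sakai: a space with the Kunen-Shelah property can have a dual of cardinality $2^{\mathfrak c}$, and $\kappa$ need not be of the form $2^\mu$ or $2^{<\mu}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the non-separable components of the hyperspace $\ConvH(X)$ of a real Banach space $X$. The points of $\ConvH(X)$ are the non-empty closed convex subsets of $X$, and the distance between them is the Hausdorff distance $\dH$, which may be infinite. Two sets belong to the same component exactly when they are at finite distance. The bounded sets form one component, denoted by $\BConv(X)$.

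The components were classified by Banakh, Hetman and Sakai \cite[Theorem 1]{BHS}. Call a component {\em polyhedral} if one of its members is an intersection of finitely many closed half-spaces. According to \cite{BHS}, a polyhedral component is homeomorphic to $\{0\}$, $\IR$, $\IR\times\bar\IR_+$, $Q\times\bar\IR_+$ or $l_2$, where $\bar\IR_+=[0,\infty)$ and $Q$ is the Hilbert cube. Any other component $\HH$ is homeomorphic to the Hilbert space $l_2(\kappa)$ with $\kappa=\dens(\HH)\ge\mathfrak c$.

The cardinal $\kappa$ is left undetermined by this theorem. For $\BConv(X)$ with $X$ infinite-dimensional, it lies between $2^{\dens^*(X^*)}$ and $2^{\dens(X)}$, where $\dens^*$ is the weak$^*$ density \cite[Corollary 3]{BHS}; the separable and reflexive cases are due to Sakai \cite{Sak}. For arbitrary non-polyhedral components, $\kappa=\mathfrak c$ if $|X^*|=\mathfrak c$ and $X$ has the {\em Kunen-Shelah property}, which means that every closed convex subset of $X$ is an intersection of countably many closed half-spaces \cite[Corollary 1]{BHS}. Two problems were posed in \cite{BHS}:
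\begin{itemize}
\item[(A)] Does the Kunen-Shelah property imply $|X^*|\le\mathfrak c$?
\item[(B)] For infinite-dimensional $X$, must the density of a component, and in particular of $\BConv(X)$, have the form $2^\mu$ or $2^{<\mu}$?
\end{itemize}
Here $\theta^{<\mu}$ denotes $\sup\{\theta^\rho:\rho<\mu\}$.

We shall express $\kappa$ through two invariants of $\HH$. The first is the cardinality of the {\em dual characteristic cone}
$$V^*_\HH=\{f\in X^*:\sup f(C)<\infty\},$$
which does not depend on the choice of $C\in\HH$. We also put $Z_\HH=\bigcap_{f\in V_\HH^*}\ker f$.

For the second invariant we use a notion of Banakh and Hetman \cite{BH}. A set $A\subset X$ is {\em positively hidden} behind a convex set $C$ if $\inf_{a\in A}\dist(a,C)>0$ and every segment joining two distinct points of $A$ meets $C$. We say that $\HH$ {\em hides} a cardinal $\tau$ if a set of cardinality $\tau$ is positively hidden behind some $C\in\HH$. By \cite[Theorem 1.1]{BH}, $\HH$ hides $\w$ if and only if $\HH$ is not polyhedral. The {\em hiding number} of $\HH$ is the supremum $\lambda$ of the cardinals hidden by $\HH$, and it is {\em attained} if $\HH$ hides $\lambda$. Positively hidden sets are uniformly separated, so $\lambda\le\dens(X)$. (The name is borrowed from the title of a paper announced in \cite{BHS}, which we have not seen.)

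Our main result says that in ZFC the form of $\kappa$ suggested in (B) is correct once the base $2$ is replaced by $|V^*_\HH|$.

\begin{theorem}\label{main}
Let $X$ be a Banach space, $\HH$ a non-polyhedral component of $\ConvH(X)$, $\theta=|V^*_\HH|$, and $\lambda$ the hiding number of $\HH$. Then $\HH$ is homeomorphic to $l_2(\theta^\lambda)$ or to $l_2(\theta^{<\lambda})$. Namely, it is homeomorphic to:
\begin{enumerate}
\item $l_2(\theta^\lambda)$ if $\lambda$ is attained;
\item $l_2(\theta^{<\lambda})$ if $\lambda$ is not attained and either $\cf(\lambda)>\w$ or $\HH$ contains a linear subspace of $X$.
\end{enumerate}
The number $\lambda$ is attained unless it is weakly inaccessible, or is singular of countable cofinality and not a strong limit.
\end{theorem}

The proof occupies Sections~\ref{s2}--\ref{s7}. The theorem gives the exact density of every non-polyhedral component if $\dens(X)<\aleph_\w$ or if the Generalized Continuum Hypothesis (GCH) holds. Since $\BConv(X)$ contains the subspace $\{0\}$, it also gives the following formula without any assumptions.

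\begin{introcor}\label{cor1}
For every infinite-dimensional Banach space $X$, the space $\BConv(X)$ is homeomorphic to $l_2(\kappa)$ with $\kappa=\sup_A|X^*|^{|A|}$, where $A$ runs over the sets positively hidden behind bounded closed convex subsets of $X$.
\end{introcor}

For weakly compactly generated (WCG) spaces, in particular for reflexive spaces, the classification becomes explicit. We use the Amir-Lindenstrauss theorem in the following form (see \cite[Chapter 6]{HMVZ}): an infinite-dimensional WCG space of density $\tau$ has a biorthogonal system $(x_\gamma,x_\gamma^*)_{\gamma<\tau}$ such that the vectors $x_\gamma$ span a dense subspace and $(f(x_\gamma))_{\gamma<\tau}\in c_0(\tau)$ for every continuous functional $f$. When a cardinal appears as a factor, it carries the discrete topology.

\begin{introcor}\label{cor2}
Let $X$ be an infinite-dimensional WCG Banach space of density $\tau$. Every non-polyhedral component $\HH$ of $\ConvH(X)$ is homeomorphic to $l_2(2^{\dens(X/Z_\HH)})$, and $\ConvH(X)$ is homeomorphic to the topological sum
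$$\{0\}\ \oplus\ \tau^\w\times\big(\IR\oplus(\IR\times\bar\IR_+)\oplus(Q\times\bar\IR_+)\oplus l_2\big)\ \oplus\bigoplus_{\w\le\mu\le\tau}\tau^\mu\times l_2(2^\mu).$$
\end{introcor}

\begin{proof}
Let $\mu=\dens(X/Z_\HH)$. The members of $\HH$ are preimages of closed subsets of $X/Z_\HH$, so $|\HH|\le2^\mu$. By Proposition~\ref{wcg} below, $\HH$ hides $\mu$. Theorem~\ref{main} now gives $\dens(\HH)=2^\mu$.

It remains to count components. Take a system $(x_\gamma,x_\gamma^*)_{\gamma<\tau}$ as above. The space $X^*$ injects into $c_0(\tau)$ and contains all sums $\sum_n2^{-n}x^*_{\gamma_n}/\|x^*_{\gamma_n}\|$, so $|X^*|=\tau^\w$. Hence there are at most $\tau^\w$ polyhedral components. Fix $g\in X^*\setminus\{0\}$ and let $f$ run over $\tau^\w$ functionals that are pairwise linearly independent modulo $g$. Distinct closed cones lie in distinct components. So, by \cite[Theorem 1]{BHS}, the cones $\{f\le0\}$, $\ker f$, $\ker f\cap\ker g$ and $\{f\le0,\,g\le0\}$ provide $\tau^\w$ components of each of the four non-trivial polyhedral types.

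If $\dens(X/Z_\HH)=\mu$, then every member of $\HH$ is an intersection of at most $\mu$ half-spaces. Thus there are at most $\tau^\mu$ such components. On the other hand, the closed spans of the sets $\{x_\gamma:\gamma\notin S\}$, where $S\subset\tau$ and $|S|=\mu$, are $\tau^\mu$ distinct subspaces with infinite-dimensional quotients of density $\mu$. They lie in distinct non-polyhedral components.
\end{proof}

Theorem~\ref{main} also restricts the possible values of $\kappa$.

\begin{introcor}\label{cor3}
The density of a component of $\ConvH(X)$ is never a singular strong limit cardinal. Under GCH, each non-polyhedral component $\HH$ has regular density and is homeomorphic to $l_2(|\HH|)$. If, in addition, there are no inaccessible cardinals, then the densities of non-polyhedral components, over all Banach spaces, are exactly the infinite successor cardinals.
\end{introcor}

\begin{proof}
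Suppose that $\kappa=\dens(\HH)$ is a singular strong limit cardinal. By Theorem~\ref{main}, $\kappa\ge2^{<\lambda}\ge\lambda$. If $\lambda=\kappa$, then $\lambda$ is attained and $\kappa\ge2^\kappa$, which is absurd. So $\mu=(\lambda+\mathfrak c)^+<\kappa$. Lemma~\ref{ER} below gives $|X/Z_\HH|\le2^{2^\mu}$. Hence $\theta\le2^{|X/Z_\HH|}<\kappa$ and $\kappa\le\theta^\lambda<\kappa$, a contradiction.

Under GCH all singular cardinals are strong limits, and $\kappa^\w=\kappa$ for uncountable regular $\kappa$. By Corollary~\ref{cor2}, every cardinal $2^\mu$ with $\mu\ge\w$ occurs as a density.
\end{proof}

Our second theorem shows that the base $\theta$ in Theorem~\ref{main} cannot be dispensed with. By a {\em tree} we mean a set $T\subset2^{<\w_1}$ closed under restrictions. We denote by $\br(T)$ the set of all $b\in2^{\w_1}$ whose proper restrictions lie in $T$.

\begin{theorem}\label{diamond}
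Assume Jensen's principle $\diamondsuit$. Let $T$ be a tree of cardinality $\w_1$, and let $\kappa=(\mathfrak c+|\br(T)|)^\w$. There is a compact space $K$ such that the Banach space $X=C(K)$ has the Kunen-Shelah property, $|X^*|=\kappa$, and $\BConv(X)$ is homeomorphic to $l_2(\kappa)$.
\end{theorem}

The construction, given in Section~\ref{s8}, follows the method of Fedorchuk's hereditarily separable compact space of cardinality $2^{\mathfrak c}$ \cite{Fed} and of Ivanov's compact spaces with hereditarily separable finite powers \cite{Iv}. The additional work consists in controlling all measures on $K$ and making $|K|$ depend on $T$. The first non-separable spaces with the Kunen-Shelah property are due to Shelah \cite{Shel} and Kunen (see \cite{Neg}).

\begin{introcor}\label{cor4}
Under $\diamondsuit$ there is a Banach space $X$ with the Kunen-Shelah property and $|X^*|=2^{\mathfrak c}$. It is consistent with ZFC that $2^\w=\w_1$, $2^{\w_1}=\w_3$, and $\BConv(X)$ has density $\w_2$ for some Banach space $X$. Thus both \textup{(A)} and \textup{(B)} have consistent negative answers.
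\end{introcor}

\begin{proof}
For the first statement take $T=2^{<\w_1}$, which has cardinality $\w_1$ under $\diamondsuit$.

For the second we use standard facts from \cite[Chapters VI--VIII]{Kun}. In the constructible universe there is a Kurepa tree $T$; its levels are countable and $|\br(T)|=\w_2$. Force with countable partial functions from $\w_3$ to $2$. Cardinals are preserved, and the extension satisfies $\diamondsuit$ and $2^{\w_1}=\w_3$. By Silver's lemma, a countably closed forcing adds no new elements to $\br(T)$. Now apply Theorem~\ref{diamond} with $\kappa=\w_2^\w=\w_2$. In this model every cardinal of the form $2^\mu$ or $2^{<\mu}$ is at most $\w_1$ or at least $\w_3$.
\end{proof}

Positive answers are consistent as well. For (B) this follows from GCH, as observed in \cite{BHS}. For (A) it follows from Martin's Maximum, under which all spaces with the Kunen-Shelah property are separable, by Todorcevic \cite{Tod}.

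In one case Theorem~\ref{main} does not say which of the two values is taken. We leave this case open.

\begin{problem}
Suppose that the hiding number $\lambda$ of $\HH$ has countable cofinality and is not attained. Can this happen at all? If so, and $\HH$ contains no linear subspace, is it still true that $\dens(\HH)=\theta^{<\lambda}$?
\end{problem}

\section{Bodies and their polars}\label{s2}

Throughout Sections~\ref{s2}--\ref{s7}, $X$ is a Banach space with closed unit ball $\IB$, and $\HH$ is a non-polyhedral component of $\ConvH(X)$ with hiding number $\lambda$. We write $W=V_\HH^*$, $Z=Z_\HH$ and $\theta=|W|$. Since $X\notin\HH$, we have $\theta\ge\mathfrak c$.

For a non-empty set $A\subset X$ and $f\in X^*$ let $\delta_A(f)=\sup f(A)$. If $A$ is convex, the Hahn-Banach Theorem gives
\begin{equation}\label{dist}
\dist(x,A)=\max_{\|f\|\le1}\big(f(x)-\delta_A(f)\big).
\end{equation}
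In particular, $C+Z=C$ for all $C\in\HH$. The distance between $A,B\in\HH$ equals the supremum of $|\delta_A(f)-\delta_B(f)|$ over $f\in W$ of norm one \cite[Proposition 2.1]{BHS}. So the maps $A\mapsto\overline{A+r\IB}$ preserve distances in $\HH$.

A {\em body} is a set $E\in\HH$ containing $\IB$. Its polar $E^\circ=\{f\in X^*:\delta_E(f)\le1\}$ is a weak$^*$ compact convex subset of the dual unit ball. It contains $0$, and $W=\bigcup_nnE^\circ$. The seminorm
$$\|x\|_E=\max_{f\in E^\circ}|f(x)|$$
has kernel $Z$ and unit ball $D(E)=E\cap(-E)\supset\IB$. By the Bipolar Theorem, the dual of the normed space $(X/Z,\|\cdot\|_E)$ is the linear span of $W$, with unit ball $\conv(E^\circ\cup-E^\circ)$. We denote the dual norm by $\|\cdot\|_E$ too.

If $E$ and $E'$ are bodies, then $E'\subset E+r\IB\subset(r+1)E$ for some $r$. Hence the norms defined by different bodies are equivalent, and the density $\nu$ of the dual space does not depend on $E$.

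\begin{lemma}\label{size}
\begin{enumerate}
\item $\theta\le\nu^\w$ and $|X/Z|\le\theta^\w$.
\item If $\nu>\w$, then for every body $E$ there is a set $F\subset E^\circ$ of cardinality $\nu$ with $\|f-f'\|_E>1/4$ for distinct $f,f'\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A metric space of density at most $\nu$ has at most $\nu^\w$ points, and the density of a normed space does not exceed that of its dual. Since $\nu\le\theta$, this proves (1).

For (2), take a maximal set $F\subset E^\circ$ with the stated separation. Each point of the dual unit ball is within $1/4$ of the linear span of $F$. By the Riesz Lemma this span is dense, so $|F|=\nu$.
\end{proof}

\section{Hidden sets and discrete sequences}\label{s3}

In this section we learn how to assemble large hidden sets from smaller ones.

Let $\e>0$. A transfinite sequence $(x_\alpha,f_\alpha)_{\alpha<\tau}$ in $X\times X^*$ is called
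\begin{itemize}
\item {\em $\e$-increasing} if $f_\alpha(x_\alpha-x_\beta)\ge\e$ whenever $\beta<\alpha$;
\item {\em $\e$-decreasing} if $f_\alpha(x_\alpha-x_\beta)\ge\e$ whenever $\beta>\alpha$;
\item {\em $\e$-discrete} if it has both properties.
\end{itemize}
These are quantitative versions of the convex right-separated families and the polyhedra of \cite{GJMMP}.

\begin{lemma}\label{char}
The component $\HH$ hides an infinite cardinal $\tau$ if and only if there are $C\in\HH$, $\e>0$ and an $\e$-discrete sequence $(a_i,g_i)_{i<\tau}$ such that
$$\sup_i\dist(a_i,C)<\infty,\qquad\sup_i\|g_i\|<\infty,\qquad\delta_C(g_i)\le g_i(a_i)-\e\ \text{ for all }i.$$
In this case one can take $\e\le1$ and $\|g_i\|=1$ for all $i$.
\end{lemma}

\begin{proof}
Let $\{b_i:i<\tau\}$ be positively hidden behind $C\in\HH$. Fix $c\in C$ and $\e\in(0,1]$ with $\e\le\inf_i\dist(b_i,C)$. Choose $a_i\in[c,b_i]$ with $\dist(a_i,C)=\e$, and by \eqref{dist} a functional $g_i$ of norm one with $g_i(a_i)=\delta_C(g_i)+\e$. Then $g_i(b_i)>\delta_C(g_i)$. For $j\ne i$ the segment $[b_i,b_j]$ meets $C$, so $g_i(b_j)\le\delta_C(g_i)$. Hence $g_i(a_j)\le\delta_C(g_i)$, as required.

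Conversely, let $C'$ be the closed convex hull of $C$ and of all midpoints $(a_j+a_k)/2$ with $j\ne k$. Then $C'\in\HH$ and $\delta_{C'}(g_i)\le g_i(a_i)-\e/2$. So $\{a_i:i<\tau\}$ is positively hidden behind $C'$.
\end{proof}

The next lemma shows that each hidden point has room around it for an independent construction.

\begin{lemma}\label{frame}
If $\HH$ hides an infinite cardinal $\tau$, then there are sets $C\subset G$ in $\HH$, a number $s\in(0,1/6]$ and pairs $(a_i,g_i)_{i<\tau}$ such that, for every $i$, the set $E_i=G-a_i$ is a body, $g_i\in E_i^\circ$, $\|g_i\|=1$, and
\begin{equation}\label{fr}
(g_i+sf)(y-a_i)\le-3s\quad\text{for all }f\in E_i^\circ\text{ and }y\in C\cup\bigcup_{j\ne i}(a_j+sE_j).
\end{equation}
\end{lemma}

\begin{proof}
Take $C$, $\e\le1$ and $(a_i,g_i)$ with $\|g_i\|=1$ from Lemma~\ref{char}. Put $s=\e/6$ and let $G$ be the closure of $\conv(C\cup\{a_j:j<\tau\})+\IB$. Then $G\in\HH$, $E_i$ is a body, and $\delta_{E_i}(g_i)=1$.

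Note that $a_j+sE_j=(1-s)a_j+sG\subset G$. If $y\in C$, then $g_i(y-a_i)\le-6s$. If $y\in a_j+sE_j$ with $j\ne i$, then $g_i(y-a_i)\le-6s(1-s)+s\le-4s$. In both cases $f(y-a_i)\le1$, which gives \eqref{fr}.
\end{proof}

We call the data in Lemma~\ref{frame} a {\em frame of size $\tau$}. Since $\HH$ hides $\w$, frames of size $\w$ exist.

\begin{lemma}\label{glue}
Fix a frame of size $\tau$, a non-empty set $I\subset\tau$ and $\e\in(0,1]$. Suppose that for each $i\in I$ the set $D(E_i)\times E_i^\circ$ contains an $\e$-discrete sequence $(x_{i\alpha},f_{i\alpha})_{\alpha<\mu_i}$, where $\mu_i$ is an infinite cardinal. Then $\HH$ hides $\sum_{i\in I}\mu_i$.
\end{lemma}

\begin{proof}
Since $|g_i(x_{i\alpha})|\le1$, we can pass to subsequences of the same lengths and assume that $|g_i(x_{i\alpha}-x_{i\beta})|\le s\e/2$ for all $\alpha,\beta$. Put
$$a_{i\alpha}=a_i+sx_{i\alpha}\in G,\qquad g_{i\alpha}=g_i+sf_{i\alpha}.$$
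Then $\|g_{i\alpha}\|\le2$ and $g_{i\alpha}(a_{i\alpha}-a_i)\ge-2s$. By \eqref{fr}, $g_{i\alpha}(a_{i\alpha}-y)\ge s$ if $y\in C$ or $y=a_{j\beta}$ with $j\ne i$. For $\beta\ne\alpha$ we have $g_{i\alpha}(a_{i\alpha}-a_{i\beta})\ge s^2\e/2$. Now apply Lemma~\ref{char}.
\end{proof}

\begin{lemma}\label{bounded}
Let $E$ be a body and $\tau$ an uncountable cardinal.
\begin{enumerate}
\item If $\tau$ is regular, then $\HH$ hides $\tau$ if and only if, for some $\e>0$, the set $\IB\times E^\circ$ contains an $\e$-discrete sequence of length $\tau$.
\item If $\tau$ is singular and, for a single $\e>0$, the set $\IB\times E^\circ$ contains $\e$-discrete sequences of all regular lengths below $\tau$, then $\HH$ hides $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(a_i,g_i)_{i<\tau}$ is as in Lemma~\ref{char}, then for some $n$ there are $\tau$ indices $i$ with $(a_i/n,g_i/n)\in\IB\times E^\circ$. Conversely, take any frame and choose $n$ with $E_0\subset nE$. Then $\IB\times\frac1nE^\circ\subset D(E_0)\times E_0^\circ$, and Lemma~\ref{glue} applies with $I=\{0\}$.

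(2) By (1) there is a frame of size $\cf(\tau)^+$. Choose a set $I$ of $\cf(\tau)$ indices for which the vectors $a_i$ are bounded. Then a single $n$ satisfies $E_i\subset nE$ for all $i\in I$. Apply Lemma~\ref{glue} with $\e/n$ and regular cardinals $\mu_i<\tau$ whose sum is $\tau$.
\end{proof}

\begin{lemma}\label{ER}
Let $\mu\ge\mathfrak c$ and $|X/Z|>2^{2^\mu}$. Then for every body $E$ the set $D(E)\times E^\circ$ contains a $1$-discrete sequence of length $\mu$. Consequently, $\HH$ hides $\mu$.
\end{lemma}

\begin{proof}
Take vectors $v_\alpha$, $\alpha<(2^{2^\mu})^+$, that are distinct modulo $Z$. For $\alpha<\beta$ choose a scalar multiple $x_{\alpha\beta}\in D(E)$ of $v_\alpha-v_\beta$ and $f_{\alpha\beta}\in E^\circ$ with $f_{\alpha\beta}(x_{\alpha\beta})=1$. Colour each triple $\alpha<\beta<\gamma$ by $(f_{\alpha\beta}(v_\gamma),f_{\beta\gamma}(v_\alpha))\in\IR^2$.

The Erd\H os-Rado relation $(2^{2^\mu})^+\to(\mu^+)^3_\mu$ (see \cite{EHMR}) gives a homogeneous set of order type $\mu$. Split it into consecutive pairs. The functional of each pair takes equal values at the two vectors of any other pair. So these pairs index a biorthogonal system in $D(E)\times E^\circ$. The last statement follows from Lemma~\ref{glue}.
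\end{proof}

\begin{proposition}\label{attained}
The number $\lambda$ is attained unless it is weakly inaccessible, or is singular of countable cofinality and not a strong limit.
\end{proposition}

\begin{proof}
If $\lambda=\w$ or $\lambda$ is a successor cardinal, there is nothing to prove.

Let $\lambda$ be singular of uncountable cofinality, and fix a body $E$. By Lemma~\ref{bounded}(1), for each regular $\mu<\lambda$ the set $\IB\times E^\circ$ contains a $\frac1n$-discrete sequence of length $\mu$, for some $n$. One $n$ works for cofinally many $\mu$, so Lemma~\ref{bounded}(2) applies.

Let $\lambda$ be a singular strong limit of countable cofinality. The points $a_i$ in Lemma~\ref{char} are distinct modulo $Z$, so $|X/Z|\ge\lambda$. Take a frame of size $\w$ and cardinals $\mu_i\in[\mathfrak c,\lambda)$ with sum $\lambda$. Apply Lemma~\ref{ER} to each $E_i$, and then Lemma~\ref{glue} with $\e=1$.
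\end{proof}

\begin{proposition}\label{wcg}
If $X$ is WCG, then $\HH$ hides $\mu=\dens(X/Z)$.
\end{proposition}

\begin{proof}
We may assume that $\mu>\w$. The quotient $X/Z$ is WCG. By the Amir-Lindenstrauss theorem, there are $v_\gamma\in X\setminus Z$, $\gamma<\mu$, such that $(f(v_\gamma))_{\gamma<\mu}\in c_0(\mu)$ for every $f\in W$.

Let $E$ be a body and $\rho\le\mu$ an uncountable regular cardinal. Choose $\Gamma\subset\mu$ of cardinality $\rho$ with $\inf_{\gamma\in\Gamma}\|v_\gamma\|_E>0$. For $\gamma\in\Gamma$ choose $x_\gamma=\pm v_\gamma/\|v_\gamma\|_E$ and $f_\gamma\in E^\circ$ with $f_\gamma(x_\gamma)=1$. The sets
$$S_\gamma=\{\beta\in\Gamma\setminus\{\gamma\}:f_\gamma(x_\beta)>1/2\}$$
are finite. By the Free Set Theorem (see \cite{EHMR}), there is $\Gamma'\subset\Gamma$ of cardinality $\rho$ that misses $S_\gamma$ for all $\gamma\in\Gamma'$. Thus $D(E)\times E^\circ$ contains a $\frac12$-discrete sequence of length $\rho$.

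By Lemma~\ref{glue}, $\HH$ hides every such $\rho$. If $\mu$ is singular, apply Lemma~\ref{glue} once more, to a frame of size $\cf(\mu)$.
\end{proof}

\section{A lower bound for the density}\label{s4}

The bound $\dens(\HH)\ge2^\tau$ for a hidden cardinal $\tau$ is essentially Lemma 4.2 of \cite{BH}. To improve the base, we cut off each hidden point by a hyperplane that can be tilted in many ways.

\begin{proposition}\label{lower}
If $\HH$ hides an infinite cardinal $\tau$, then $\dens(\HH)\ge\theta^\tau$.
\end{proposition}

\begin{proof}
Fix a frame of size $\tau$. Every closed convex set between $C$ and $G$ belongs to $\HH$.

First assume that $\nu=\w$, so that $\theta^\tau=2^\tau$. For $I\subset\tau$ consider the set
$$G_I=\{y\in G:g_i(y-a_i)\le-3s\text{ for all }i\in I\}.$$
By \eqref{fr} with $f=0$, it contains $C$ and all $a_j$ with $j\notin I$. Also, $\dist(a_i,G_I)\ge3s$ for $i\in I$. So these $2^\tau$ sets are at mutual distance at least $3s$.

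Now assume that $\nu>\w$. For each $i$ choose $b_i\in\IB$ with $g_i(b_i)\ge5/6$. By Lemma~\ref{size}(2) and the pigeonhole principle, there is $F_i\subset E_i^\circ$ of cardinality $\nu$ such that
$$\|f-f'\|_{E_i}>\tfrac14\quad\text{and}\quad|(f-f')(b_i)|\le\tfrac1{16}\quad\text{for distinct }f,f'\in F_i.$$
For $\varphi\in\prod_{i<\tau}F_i$ put
$$G_\varphi=\{y\in G:(g_i+s\varphi_i)(y-a_i)\le0\text{ for all }i<\tau\}.$$
This set contains $C$ by \eqref{fr}.

Suppose that $\varphi_i\ne\psi_i$. Choose $x\in D(E_i)$ with $(\varphi_i-\psi_i)(x)>1/4$, and let $h=g_i+s\psi_i$. Since $|h(x)|\le7/6$ and $h(b_i)\ge2/3$, the number $t=h(x)/h(b_i)$ satisfies $|t|<2$. The vector $z=(x-tb_i)/3$ therefore lies in $D(E_i)$, and
$$h(z)=0,\qquad(\varphi_i-\psi_i)(z)\ge\tfrac13\big(\tfrac14-\tfrac2{16}\big)=\tfrac1{24}.$$
The point $y=a_i+sz$ belongs to $G_\psi$: it satisfies the $i$th inequality because $h(z)=0$, and the others by \eqref{fr}. On the other hand, $(g_i+s\varphi_i)(y-a_i)\ge s^2/24$. Hence $\dH(G_\varphi,G_\psi)\ge s^2/48$. We conclude that $\dens(\HH)\ge\nu^\tau\ge\theta^\tau$.
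\end{proof}

\section{Increasing and decreasing sequences}\label{s5}

In this section and the next we fix a body $E$. We denote by $\tau$ the least cardinal not hidden by $\HH$, and put $\sigma=\theta^{<\tau}$. Thus $\tau=\lambda^+$ if $\lambda$ is attained and $\tau=\lambda$ otherwise. Note that $\w<\tau\le\sigma$.

The following lemma is the key to the upper bound. It is modelled on the classical observation that the diagonal of the product of a left-separated and a right-separated sequence is discrete (see \cite{Juh}). Here sums replace the product, and the resulting cross terms have to be controlled. For the whole dual ball and length $\w_1$, the passage from one-sided to two-sided separation is due to Granero, Jim\'enez, Montesinos, Moreno and Plichko \cite{GJMMP}.

\begin{lemma}\label{key}
Let $\mu$ be an infinite regular cardinal and $0<\e\le1$. If $\IB\times E^\circ$ contains an $\e$-increasing sequence $(x_\alpha,f_\alpha)_{\alpha<\mu}$ and an $\e$-decreasing sequence $(y_\alpha,g_\alpha)_{\alpha<\mu}$, then it contains an $(\e^3/400)$-discrete sequence of length $\mu$.
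\end{lemma}

\begin{proof}
Let $\rho=\e^3/200$. We first arrange that
\begin{equation}\label{n1}
f_\alpha(x_\alpha-x_\beta)\ge-\rho\quad\text{for all }\alpha,\beta.
\end{equation}
For each $\alpha$ choose $\alpha'$ such that $f_\alpha(x_{\alpha'})\ge f_\alpha(x_\alpha)$ and $f_\alpha(x_{\alpha'})\ge\sup_\beta f_\alpha(x_\beta)-\rho$. By regularity, there is a cofinal set $S\subset\mu$ such that $\beta'<\alpha$ whenever $\beta<\alpha$ are in $S$. The sequence $(x_{\alpha'},f_\alpha)_{\alpha\in S}$ is $\e$-increasing and satisfies \eqref{n1}. We use it in place of the given one.

Next we arrange that
\begin{equation}\label{n2}
f_\alpha(y_\alpha-y_\beta)\ge-\rho\quad\text{for all }\alpha,\beta.
\end{equation}
Put $m_\alpha(\gamma)=\sup_{\beta\ge\gamma}f_\alpha(y_\beta)\in[-1,1]$. We claim that there is $\gamma_0<\mu$ such that, for every $\gamma<\mu$, the inequality $m_\alpha(\gamma)>m_\alpha(\gamma_0)-\rho$ holds for cofinally many $\alpha$. Otherwise we could find $\gamma_0,\gamma_1,\dots,\gamma_n$ with $n\rho>2$ such that $m_\alpha(\gamma_{k+1})\le m_\alpha(\gamma_k)-\rho$ for all $k<n$ and all sufficiently large $\alpha$, which is impossible.

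Using the claim, choose recursively strictly increasing sequences $(\alpha_\xi)_{\xi<\mu}$ and $(\beta_\xi)_{\xi<\mu}$ with $\beta_0\ge\gamma_0$ and
$$f_{\alpha_\xi}(y_{\beta_\xi})>m_{\alpha_\xi}(\gamma_0)-\rho.$$
After passing to $(x_{\alpha_\xi},f_{\alpha_\xi})_{\xi<\mu}$ and $(y_{\beta_\xi},g_{\beta_\xi})_{\xi<\mu}$, both \eqref{n1} and \eqref{n2} hold.

Finally, put
$$z_\alpha=y_\alpha+\tfrac\e4x_\alpha,\qquad h_\alpha=f_\alpha+\tfrac{\e^2}{24}g_\alpha.$$
Then $\|z_\alpha-z_\beta\|\le3$. For $\beta<\alpha$, inequality \eqref{n2} gives
$$h_\alpha(z_\alpha-z_\beta)\ge-\rho+\tfrac{\e^2}4-3\cdot\tfrac{\e^2}{24}\ge\tfrac{\e^3}{100}.$$
For $\beta>\alpha$, inequalities \eqref{n1} and \eqref{n2} give
$$h_\alpha(z_\alpha-z_\beta)\ge-2\rho+\tfrac{\e^2}{24}\big(\e-\tfrac\e2\big)\ge\tfrac{\e^3}{100}.$$
So $(z_\alpha/2,h_\alpha/2)_{\alpha<\mu}$ is the required sequence.
\end{proof}

\begin{corollary}\label{dich}
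The set $\IB\times E^\circ$ either contains no $\e$-increasing sequence of length $\tau$ for any $\e>0$, or contains no $\e$-decreasing sequence of length $\tau$ for any $\e>0$.
\end{corollary}

\begin{proof}
Otherwise sequences of both kinds exist for a common $\e\le1$. Apply Lemma~\ref{key} to their initial segments of each regular length $\mu\le\tau$. By Lemma~\ref{bounded}, $\HH$ hides $\tau$, a contradiction.
\end{proof}

For non-empty bounded sets $A,B\subset X$ put $d_E(A,B)=\sup_{f\in E^\circ}|\delta_A(f)-\delta_B(f)|$.

\begin{lemma}\label{count}
The family of non-empty subsets of $\IB$ has density at most $\sigma$ with respect to the pseudometric $d_E$.
\end{lemma}

\begin{proof}
Fix a non-empty set $A\subset\IB$ and $\e>0$. We consider the two cases of Corollary~\ref{dich}.

In the first case we approximate $A$ from inside. Start with any $x_0\in A$ and $f_0=0$, and let $A_\alpha=\{x_\beta:\beta<\alpha\}$. As long as $d_E(A,A_\alpha)>\e$, choose $x_\alpha\in A$ and $f_\alpha\in E^\circ$ with $f_\alpha(x_\alpha)>\delta_{A_\alpha}(f_\alpha)+\e$. This sequence is $\e$-increasing, so the process stops at some $\alpha<\tau$. Thus the sets of cardinality less than $\tau$ are dense. The function $\delta_{A_\alpha}|E^\circ$ depends only on the image of $A_\alpha$ in $X/Z$, and by Lemma~\ref{size}(1) there are at most $\sigma$ such images.

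In the second case we approximate $A$ from outside. Let
$$A^\alpha=\{x\in\IB:f_\beta(x)\le\delta_A(f_\beta)\text{ for all }\beta<\alpha\}\supset A.$$
As long as $d_E(A,A^\alpha)>\e$, choose $x_\alpha\in A^\alpha$ and $f_\alpha\in E^\circ$ with $f_\alpha(x_\alpha)>\delta_A(f_\alpha)+\e$. This sequence is $\e$-decreasing, so the process stops at some $\alpha<\tau$. The set $A^\alpha$ is determined by fewer than $\tau$ elements of $W\times\IR$, so there are at most $\sigma$ such sets.
\end{proof}

\section{An upper bound for the density}\label{s6}

To pass from bounded to unbounded sets we use the pseudometrics
$$q_n(A,B)=\sup_{x\in n\IB}|\dist(x,A)-\dist(x,B)|.$$
They increase with $n$, and $\dH=\sup_nq_n$. They generate the {\em Attouch-Wets topology} on the family of non-empty closed convex subsets of $X$. This topology is completely metrizable, since $X$ is complete (see \cite[\S3.1]{Beer}).

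For $r>0$ let
$$\E_r=\{A\in\HH:E\subset A\subset\overline{E+r\IB}\}.$$
This family is closed in the Attouch-Wets topology, because the inclusions amount to pointwise inequalities between distance functions. The map $A\mapsto\overline{A+r\IB}$ sends the open $r$-ball around $E$ isometrically into $\E_{2r}$. Hence $\HH$ is a countable union of sets isometric to subsets of the spaces $\E_r$.

\begin{lemma}\label{AW}
The space $\E_r$ has density at most $\sigma$ with respect to each $q_n$, and hence in the Attouch-Wets topology.
\end{lemma}

\begin{proof}
Let $A,B\in\E_r$ and $x\in n\IB$. Put $A'=A\cap2n\IB$ and $B'=B\cap2n\IB$. Since $0\in B$, we have $\dist(x,B)=\dist(x,B')$. By \eqref{dist} there is $f$ with $\|f\|\le1$ and $f(x)-\delta_A(f)=\dist(x,A)$. Then $\delta_E(f)\le\delta_A(f)\le n$, so $f\in nE^\circ$. Therefore
$$\dist(x,B)\ge f(x)-\delta_{B'}(f)\ge f(x)-\delta_{A'}(f)-nd_E(A',B')\ge\dist(x,A)-nd_E(A',B').$$
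By symmetry, $q_n(A,B)\le nd_E(A',B')$. It remains to apply Lemma~\ref{count} after rescaling.
\end{proof}

\begin{proposition}\label{upper}
\begin{enumerate}
\item $|\HH|\le\sigma^\w$.
\item If $\HH$ contains a linear subspace, then $\dens(\HH)\le\sigma$.
\item If $\cf(\tau)=\w$ and $\dens(\HH)>\sigma$, then $\dens(\HH)\ge\theta^\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{AW}, $|\E_r|\le\sigma^\w$ for every $r$.

(2) The linear subspace in $\HH$ must be $Z$. So for each $r$ there is $n$ such that all members of $\E_r$ lie in $Z+n\IB$. These sets are invariant under translations by $Z$. Hence $\dH=q_n$ on $\E_r$, and Lemma~\ref{AW} applies.

(3) We use a perfect set argument of the kind familiar from Stone's work \cite{Stone}. Write $\tau=\sum_{k<\w}\tau_k$ with infinite $\tau_k<\tau$, and put $\kappa_k=\theta^{\tau_k}\le\sigma$. Since $\dens(\HH)>\sigma$, there are $r,\e>0$ and a family $\F\subset\E_r$ of more than $\sigma$ sets at mutual Hausdorff distance greater than $\e$.

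Give $\E_r$ a complete metric generating the Attouch-Wets topology. This space has a base of cardinality at most $\sigma$. Remove from $\F$ all basic open sets that contain at most $\sigma$ of its members. After that, every open set meeting $\F$ contains more than $\sigma$ members of $\F$.

Let $\U$ be an open set meeting $\F$, and let $k<\w$. We claim that for some $n$ there are $\kappa_k$ members of $\U\cap\F$ at mutual $q_n$-distance at least $\e/2$. Otherwise, for each $n$ the set $\U\cap\F$ can be partitioned into at most $\kappa_k$ pieces of $q_n$-diameter at most $\e$. Any two members of $\F$ are separated by one of these partitions. So $|\U\cap\F|\le\kappa_k^\w=\kappa_k\le\sigma$, a contradiction.

Around each of these $\kappa_k$ members choose an open set of diameter at most $2^{-k}$ whose closure lies in $\U$ and in the $q_n$-ball of radius $\e/8$ around that member. The closures are at mutual $q_n$-distance at least $\e/4$. Start with $\U=\E_r$ and $k=0$, and repeat this step in each new open set, increasing $k$ by one. By completeness, every branch of the resulting tree determines a point of $\E_r$. We obtain $\prod_k\kappa_k=\theta^\tau$ sets at mutual Hausdorff distance at least $\e/4$.
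\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s7}

By \cite[Theorem 1]{BHS}, $\HH$ is homeomorphic to $l_2(\kappa)$ with $\kappa=\dens(\HH)$. Propositions~\ref{lower} and \ref{upper}(1) give
$$\sigma\le\kappa\le\sigma^\w.$$

Suppose that $\cf(\tau)>\w$. Then $\sigma^\w=\sigma$. This is clear if $\sigma=\theta^\mu$ for some infinite $\mu<\tau$. Otherwise $\sigma$ has uncountable cofinality, and the equality follows from $(\theta^\mu)^\w=\theta^\mu$ for infinite $\mu<\tau$. So $\kappa=\sigma$. If $\lambda$ is attained, then $\tau=\lambda^+$ and $\kappa=\theta^\lambda$. If $\lambda$ is not attained and $\cf(\lambda)>\w$, then $\tau=\lambda$ and $\kappa=\theta^{<\lambda}$.

In the remaining case, $\lambda=\tau$ is not attained and has countable cofinality. Since $\sigma^\w\le\theta^\lambda$, Proposition~\ref{upper}(3) shows that $\kappa$ equals $\theta^{<\lambda}$ or $\theta^\lambda$. If $\HH$ contains a linear subspace, then $\kappa=\theta^{<\lambda}$ by Proposition~\ref{upper}(2).

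The last statement of the theorem is Proposition~\ref{attained}. \qed

\section{Proof of Theorem~\ref{diamond}}\label{s8}

The notation of this section is independent of the preceding ones. All measures are finite Radon measures.

We first define the underlying sets. Enumerate $T=\{t_\alpha:\alpha<\w_1\}$ without repetitions so that each node comes after its proper restrictions, and put $T_\alpha=\{t_\beta:\beta<\alpha\}$. For $\alpha\le\w_1$ let $K_\alpha$ be the set of all $p\in2^{\le\w_1}\setminus T_\alpha$ whose proper restrictions lie in $T_\alpha$. For $\beta\ge\alpha$ let $\pi_\alpha:K_\beta\to K_\alpha$ send $p$ to its shortest restriction outside $T_\alpha$.

The set $K_0$ is a singleton. The set $K_{\alpha+1}$ arises from $K_\alpha$ by replacing the point $t=t_\alpha$ by its two extensions $t0$ and $t1$. For a limit ordinal $\beta$, the set $K_\beta$ is the inverse limit of its predecessors. The set $K=K_{\w_1}$ is infinite and $\br(T)\subset K\subset\br(T)\cup2^{<\w_1}$. Hence $|K|^\w=\kappa$.

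We shall give these sets compact zero-dimensional topologies, metrizable for $\alpha<\w_1$. At limit stages we take the inverse limit topology. At a successor stage we choose a partition of $K_\alpha\setminus\{t\}$ into two open sets $O_0,O_1$. We then identify $K_{\alpha+1}$ with the closed subspace
$$\big((O_0\cup\{t\})\times\{0\}\big)\cup\big((O_1\cup\{t\})\times\{1\}\big)$$
of $K_\alpha\times\{0,1\}$, where $te$ corresponds to $(t,e)$.

Clopen and closed subsets of $K_\alpha$ will be identified with their preimages in later spaces. For a limit $\beta$, every clopen subset of $K_\beta$ comes from an earlier space. The next lemma holds for any choice of the partitions; for related facts see \cite{BN} and \cite{BG}.

\begin{lemma}\label{fibres}
\begin{enumerate}
\item For every clopen $A\subset K$ and $\alpha<\w_1$, the closed set $\pi_\alpha(A)\cap\pi_\alpha(K\setminus A)$ is countable.
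\item Every non-atomic positive measure on $K$ vanishes on all fibres of $\pi_\alpha$, for all sufficiently large $\alpha<\w_1$.
\item $|C(K)^*|=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on the least $\beta$ such that $A$ comes from $K_\beta$. If $\beta\le\alpha$, the set in question is empty. Otherwise $\beta=\gamma+1$ with $\gamma\ge\alpha$, and $A\setminus\{t_\gamma0,t_\gamma1\}$ is a countable union of clopen subsets $A_n$ of $K_\gamma$. Apart from the fibre over $\pi_\alpha(t_\gamma)$, a fibre split by $A$ is split by some $A_n$.

(2) For each $k$, cover $K$ by finitely many clopen sets of measure less than $1/k$. All these sets come from some $K_\alpha$ with $\alpha<\w_1$.

(3) If $\nu$ and $\alpha$ are as in (2), then (1) gives $\nu(A)=(\pi_\alpha\nu)(\pi_\alpha(A))$ for all clopen $A$. So $\nu$ is determined by a measure on the metrizable space $K_\alpha$, and there are at most $\mathfrak c$ non-atomic measures. There are exactly $|K|^\w=\kappa$ purely atomic measures.
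\end{proof}

Now we explain how to choose the partitions. A {\em pattern} in $K_\delta$ is a countable indexed family of $m$-tuples $(E_{\xi,j})_{j<m}$ in which all the sets $E_{\xi,j}\subset K_\delta$ are closed and pairwise disjoint. For $\alpha\ge\delta$, a point $p\in K_\alpha^m$ is a {\em limit} of the pattern if, for any clopen neighborhoods $U_j$ of the coordinates $p_j$, there are infinitely many $\xi$ such that $E_{\xi,j}\subset U_j$ for all $j<m$.

\begin{lemma}\label{split}
Suppose that countably many patterns in the spaces $K_\delta$, $\delta\le\alpha<\w_1$, are given. One can choose $O_0,O_1$ so that, for each of them, every point of $K_{\alpha+1}^m$ lying over a limit in $K_\alpha^m$ is itself a limit.
\end{lemma}

\begin{proof}
Let $t=t_\alpha$. A {\em task} consists of one of the patterns, clopen sets $U_j\subset K_\alpha$ for $j<m$, a set $J\subset m$ and colours $e_j\in\{0,1\}$ for $j\in J$, such that the pattern has a limit $p\in\prod_jU_j$ with $p_j=t$ for all $j\in J$. There are countably many tasks. List them so that each appears infinitely often.

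We construct clopen sets $K_\alpha=N_0\supset N_1\supset\cdots$ with intersection $\{t\}$. Suppose that $N_k$ is given, and consider the $k$th task. Infinitely many $\xi$ satisfy $E_{\xi,j}\subset U_j$ for all $j<m$ and $E_{\xi,j}\subset N_k$ for all $j\in J$. For at most one of them $t\in\bigcup_jE_{\xi,j}$. Choose another such $\xi$, not used before for this task. Take a clopen neighborhood $N_{k+1}\subset N_k$ of $t$, of diameter at most $2^{-k}$, that misses $\bigcup_jE_{\xi,j}$. Split $N_k\setminus N_{k+1}$ into two clopen parts, coloured $0$ and $1$, so that $E_{\xi,j}$ gets the colour $e_j$ for each $j\in J$.

Let $O_e$ be the union of all parts of colour $e$. The sets $(U\cap O_e)\cup\{te\}$, where $U\ni t$ is clopen, form a base at $te$. The other points have bases of clopen sets coming from $K_\alpha$. Since each task has been fulfilled infinitely often, the conclusion follows.
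\end{proof}

As soon as $K_{\alpha+1}$ is topologized, list its clopen sets as $A_{\alpha,n}$, $n<\w$. By $\diamondsuit$, there are functions $D_\delta:(\delta\times\w)^2\to\IR$, $\delta<\w_1$, such that every function $D:(\w_1\times\w)^2\to\IR$ extends $D_\delta$ for stationarily many $\delta$.

At a limit stage $\delta<\w_1$, check whether there are pairwise singular positive measures $\nu^\delta_{\xi,j}$ on $K_\delta$, for $\xi<\delta$ and $j<\w$, such that
$$\nu^\delta_{\xi,j}(A_{\alpha,n})=D_\delta(\xi,j,\alpha,n)\quad\text{for all }\alpha<\delta,\ n<\w.$$
If they exist, they are unique and are carried by pairwise disjoint Borel sets. In that case, for each $k\ge1$ choose pairwise disjoint closed sets $E^k_{\xi,j}\subset\supp\nu^\delta_{\xi,j}$ with $\nu^\delta_{\xi,j}(K_\delta\setminus E^k_{\xi,j})<1/k$. {\em Register} the patterns $\{(E^k_{\xi,j})_{j<m}\}_{\xi<\delta}$ for all $k,m\ge1$.

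At each stage $\alpha$, apply Lemma~\ref{split} to all patterns registered at stages $\delta\le\alpha$. This completes the construction. By induction on $\alpha$, for a pattern registered at $\delta$, every point of $K^m$ lying over a limit in $K_\delta^m$ is itself a limit.

\begin{lemma}\label{capture}
Let $m\ge1$, and let $\nu_{\xi,j}$, $\xi<\w_1$, $j<m$, be pairwise singular non-zero positive measures on $K$. Suppose that $\supp\nu_{\xi,j}$ lies in a single fibre of $\pi_\xi$ and in a clopen set $U_{\xi,j}$. Then for every $\rho>0$ there are $\xi<\delta<\w_1$ such that $\nu_{\xi,j}(K\setminus U_{\delta,j})<\rho$ for all $j<m$.
\end{lemma}

\begin{proof}
For a tuple $\mathbf U=(U_j)_{j<m}$ of clopen sets, let $S(\mathbf U)$ be the set of all $\xi$ such that $\supp\nu_{\xi,j}\subset U_j$ for every $j<m$. The following conditions hold for a closed unbounded set of limit ordinals $\delta$:
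\begin{enumerate}
\item the measures $\pi_\delta\nu_{\xi,j}$, $\xi<\delta$, $j<m$, are pairwise singular;
\item if $\mathbf U$ comes from $K_\delta$, then either $S(\mathbf U)\subset\delta$ or $S(\mathbf U)\cap\delta$ is infinite.
\end{enumerate}
Indeed, the singularity of two measures is witnessed by countably many clopen sets, and each $K_\alpha$ with $\alpha<\w_1$ has only countably many clopen sets.

Put $\nu_{\xi,j}=0$ for $j\ge m$, and apply $\diamondsuit$ to $D(\xi,j,\alpha,n)=\nu_{\xi,j}(A_{\alpha,n})$. We obtain $\delta$ satisfying (1) and (2) for which $\nu^\delta_{\xi,j}=\pi_\delta\nu_{\xi,j}$. Consider the pattern $\{(E^k_{\xi,j})_{j<m}\}_{\xi<\delta}$ registered at $\delta$, with $1/k<\rho$.

Choose $p_j\in\supp\nu_{\delta,j}$. If $U_j$ are clopen neighborhoods of $\pi_\delta(p_j)$ in $K_\delta$, then $\delta\in S(\mathbf U)$, since $\supp\nu_{\delta,j}$ lies in a single fibre of $\pi_\delta$. By (2), $(\pi_\delta(p_j))_{j<m}$ is a limit of the pattern. Hence so is $(p_j)_{j<m}$. Consequently, for some $\xi<\delta$ we have $E^k_{\xi,j}\subset U_{\delta,j}$ for all $j<m$. This $\xi$ is as required.
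\end{proof}

\begin{proposition}\label{KS}
For no $\e>0$ does $C(K)\times C(K)^*$ contain an $\e$-decreasing sequence of length $\w_1$.
\end{proposition}

\begin{proof}
Suppose that $(x_\xi,\mu_\xi)_{\xi<\w_1}$ is such a sequence. After thinning out, rescaling and a small perturbation, we may assume that $\|x_\xi\|,\|\mu_\xi\|\le1$, that each $x_\xi$ is locally constant with rational values, and that for some $\rho>0$
\begin{equation}\label{gap}
\mu_\xi(x_\xi-x_\eta)>6\rho\quad\text{whenever }\xi<\eta.
\end{equation}

For a limit ordinal $\xi$, let $F_\xi\subset K_\xi$ be the set of points over which $x_\xi$ is not constant. By Lemma~\ref{fibres}(1) it is closed and countable. Choose a clopen set $V_\xi\supset F_\xi$ in $K_\xi$ and a finite set $F'_\xi\subset F_\xi$ with
$$|\mu_\xi|\big(\pi_\xi^{-1}(V_\xi\setminus F'_\xi)\big)<\rho.$$
The set $V_\xi$ and the level sets of the restriction of $x_\xi$ to its complement come from some $K_\alpha$ with $\alpha<\xi$. By Fodor's Lemma, there are an uncountable set $S\subset\w_1$ and a clopen set $V$ such that, for $\xi\in S$, we have $V_\xi=V$ and the functions $x_\xi$ all agree outside $V$.

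Split the atoms of $|\mu_\xi|$ into a finite set $P_\xi$ and a set $R_\xi$ of total mass less than $\rho$. Shrinking $S$, we may assume that the sets $P_\xi$ form a $\Delta$-system with root $P$, and that the functions $x_\xi$ all agree on $P$. Let $\nu_\xi$ be the restriction of $|\mu_\xi|$ to $\pi_\xi^{-1}(F'_\xi)\setminus(P\cup R_\xi)$. Then for $\xi,\eta\in S$ we have
\begin{equation}\label{est}
\mu_\xi(x_\xi-x_\eta)\le4\rho+\int|x_\xi-x_\eta|\,d\nu_\xi.
\end{equation}
In particular $\nu_\xi\ne0$, by \eqref{gap}.

By Lemma~\ref{fibres}(2), we may also assume that for $\xi<\eta$ in $S$ the non-atomic part of $\nu_\xi$ vanishes on all fibres of $\pi_\eta$. The measure $\nu_\eta$ is carried by finitely many such fibres, and $\nu_\xi$ and $\nu_\eta$ have no common atoms. So the measures $\nu_\xi$, $\xi\in S$, are pairwise singular.

Write $\nu_\xi=\sum_{j<m}\nu_{\xi,j}$, where the summands are the non-zero restrictions of $\nu_\xi$ to the intersections of a fibre of $\pi_\xi$ with a level set of $x_\xi$. Let $U_{\xi,j}=x_\xi^{-1}(c_j)$ be the level set corresponding to $\nu_{\xi,j}$. Shrinking $S$ once more, we may assume that $m$ and the rational numbers $c_j$ do not depend on $\xi$.

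Enumerate $S$ increasingly by $\w_1$. This does not increase any index, so each support still lies in a single fibre of the corresponding projection. Lemma~\ref{capture} gives $\xi<\eta$ in $S$ with $\nu_{\xi,j}(K\setminus U_{\eta,j})<\rho/m$ for all $j<m$. The integral in \eqref{est} is then at most $2\rho$, contrary to \eqref{gap}.
\end{proof}

We can now finish the proof. Let $X=C(K)$, and suppose that a non-empty closed convex set $C\subset X$ is not an intersection of countably many closed half-spaces. Then we can choose recursively $x_\xi\in X$ and $\mu_\xi\in X^*$, $\xi<\w_1$, with
$$\mu_\xi(x_\xi)>\sup\mu_\xi(C)\ge\mu_\xi(x_\eta)\quad\text{for }\xi<\eta.$$
An uncountable subsequence is $\e$-decreasing for some $\e>0$, contrary to Proposition~\ref{KS}. So $X$ has the Kunen-Shelah property.

By Lemma~\ref{fibres}(3), $|X^*|=\kappa$. By Proposition~\ref{KS} and Lemma~\ref{char}, the hiding number of $\BConv(X)$ is $\w$. Theorem~\ref{main} shows that $\BConv(X)$ is homeomorphic to $l_2(\kappa^\w)=l_2(\kappa)$. \qed

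\end{document}
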